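\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\qedsymbol}{$\bullet$}

\newcommand{\G}{\mathbb{G}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\vol}{vol}
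\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[A Quantitative Ergodic Theorem]{A Quantitative Ergodic Theorem for Random Walks on Finite Quantum Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{random walks, finite quantum groups, mixing times, fusion categories}
\subjclass[2020]{46L67 (60J10, 18M20, 20F69)}

\begin{abstract}
If the diameter of a finite group is a positive power of its order, then the group has moderate growth, its random walk mixes in about diameter squared steps, and a subgroup of bounded index has a large cyclic quotient. The corresponding theorem is proved for all finite quantum groups $\G$, for lazy symmetric driving states with central support. It follows from a structure theorem which says that slow mixing always has a classical cause: for every $\epsilon>0$, after a Morita equivalence and the collapse of a subcategory of radius $O_\epsilon(|\G|^\epsilon)$, what remains of $\G$ is an ordinary finite group. The structure theorem holds for every unitary fusion category of integer dimension, and fails for quantum groups at roots of unity.
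\end{abstract}

\maketitle

\section*{Introduction}
A deck of $n$ cards is mixed by about $\frac12 n\log n$ random transpositions, a number that is negligible beside the order $n!$ of the group. A lazy walker on the cyclic group of order $n$ needs about $n^2$ steps. Both walks are ergodic, so the ergodic theorem cannot tell them apart. Its quantitative counterpart says that the second example accounts for every group whose diameter is a power of its order.

\begin{theorem}[Breuillard--Tointon \cite{BT}]\label{classical}
For every $\epsilon>0$ there are $c,C,d>0$ with the following property. Let $\Sigma$ be a symmetric generating set, containing the identity, of a finite group $\Lambda$, and suppose the diameter satisfies $\delta\geq C|\Lambda|^\epsilon$. Then
\[|\Sigma^k|\geq c\,(k/\delta)^d\,|\Lambda|\qquad(1\leq k\leq\delta),\]
and $\Lambda$ has a subgroup of index at most $C$ with a cyclic quotient of order at least $c\delta$.
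\end{theorem}

The displayed inequality is the \emph{moderate growth} condition of Diaconis and Saloff-Coste \cite{DSC}, who showed that it forces a mixing time of order $\delta^2$ when the weights are bounded below. Theorem \ref{classical} rests on the structure theory of approximate groups \cite{BGT}. See \cite{TT,Guo} for vertex-transitive graphs.

\bigskip

Random walks on finite quantum groups were set out by Franz and Gohm \cite{FG}, and McCarthy \cite{McErg} determined which of them are ergodic. Rates of convergence have been found in particular families \cite{McUB,Bar} through an upper bound lemma that requires the representation theory to be known. Growth was compared with random walks for infinite quantum groups in \cite{BV}. No analogue of Theorem \ref{classical} appears to be available. There is no classification of finite quantum groups to fall back on, and there are no elements on which to run the commutator arguments of \cite{BGT}.

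\bigskip

This paper proves such an analogue. Let a lazy symmetric random walk on a finite quantum group $\G$ have central support and diameter $\delta\geq C|\G|^\epsilon$. Theorem \ref{main} shows that it has moderate growth, that it mixes in order $\delta^2$ steps when its weights are bounded below, and that the Drinfeld double of $\G$ contains a classical group with a cyclic section of order at least $c\delta^{1-\epsilon}$. Nothing is assumed about growth at small scales, the size of the support, or the structure of $\G$. The main work is Theorem \ref{structure}, which shows that beyond distance $O(|\G|^\epsilon)$ every finite quantum group looks like a classical finite group. Theorem \ref{classical} is used only after this reduction.

\bigskip

Several ideas come from the theory of groups of polynomial growth. Kleiner \cite{Kl} found that slow growth produces low-dimensional representations, and Lee and Makarychev \cite{LM} applied this to eigenfunctions on finite groups. The entropy and covariance argument of Section \ref{existence} adapts Ozawa \cite{Oz}, and the induction on volume is modelled on Shalom and Tao \cite{ST}. Representations are replaced by objects of the Drinfeld centre, following Neshveyev and Yamashita \cite{NY}. The specifically quantum difficulty is that the low-dimensional object obtained need not be a vector space. It is shown to be nearly a representation of a compact group, and a quantum form of the theorems of Jordan and Turing \cite{Tu} shows that this group is virtually abelian.

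\bigskip

Section 1 fixes notation and collects the facts needed about fusion categories. Section 2 controls the size of normal closures. Section 3 proves the Jordan--Turing theorem, which is the only place where integrality is needed. Section 4 shows that a large diameter forces a drop in volume. Section 5 iterates this drop, deduces the main theorem, and discusses its hypotheses.

\section{Preliminaries}

\subsection{Random Walks on Finite Quantum Groups}
Notation follows \cite{McErg}. The algebra of functions is $F(\G)=\bigoplus_\alpha M_{d_\alpha}(\C)$, with comultiplication $\Delta$ and antipode $S$. The order is $|\G|=\sum d_\alpha^2$, the Haar state is $\pi=|\G|^{-1}\sum d_\alpha\Tr_\alpha$, and $\eta$ is the support of the counit. A state $\nu$ has support projection $p_\nu$ and stochastic operator $T_\nu=(\nu\otimes\id)\Delta$. The total variation norm is half the dual norm.

\begin{definition}
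A state $\nu$ is \emph{admissible} if it is irreducible, $\nu\circ S=\nu$, $\nu(\eta)>0$, and $p_\nu$ is central. Its \emph{least weight} $\kappa$ is the minimum of $\nu(q)$ over non-zero projections $q\leq p_\nu$. Its \emph{volume growth} is $V(k)=|\G|\,\pi(p_{\nu^{\star k}})$, and its \emph{diameter} $\delta$ is the least $k$ for which $\nu^{\star k}$ is faithful.
\end{definition}

Only the support is required to be central, not the state. On a classical group these are the lazy symmetric irreducible walks.

\subsection{Fusion Categories}
The finite-dimensional $*$-representations of $F(\G)$, tensored through $\Delta$, form a unitary fusion category of dimension $|\G|$. It will be necessary to work with a general unitary fusion category $\cC$; see \cite{NT,ENO}. Subcategories are full, and closed under sums, subobjects, products and duals. The tensor product of objects is written $XY$, and $X\prec Y$ means that every simple constituent of $X$ occurs in $Y$. The dimension of $X$ is $d_X$ or $d(X)$. Call $\cC$ \emph{weakly integral} if $\dim\cC\in\mathbb Z$. This is equivalent to $d_\alpha^2\in\mathbb Z$ for all simple $\alpha$ \cite[Prop.~8.27]{ENO}, so it passes to subcategories.

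The categorical trace is $\Tr$, and $\Tr_X$ and $\tr_X=d_X^{-1}\Tr_X$ are partial traces over a rightmost factor $X$. The norms defined by $\Tr$ satisfy $\|T\|\leq\|T\|_2\leq\|T\|_1$. If $g_Y:Z_1Y\to Z_2Y$ is natural in $Y$, the standard handle-slide identity reads
\begin{equation}\label{slide}
\sum_\alpha d_\alpha\Tr_\alpha(g_{X\alpha})=\Big(\sum_\alpha d_\alpha\Tr_\alpha(g_\alpha)\Big)\otimes1_X .
\end{equation}

A \emph{generator} is a self-dual object $u$, containing $\one$, whose powers contain every simple object. The \emph{length} $|X|=|X|_u$ is the least $k$ with $X\prec u^k$. The ball $B_u(k)$ is the set of simple objects of length at most $k$, and $\diam u$ is the largest length. A set $B$ of simple objects has volume $\vol B=\sum_{\alpha\in B}d_\alpha^2$, and $V_u(k)=\vol B_u(k)$. An admissible state has $V=V_u$ and $\delta=\diam u$, where $u$ is the sum of the blocks under $p_\nu$.

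Write $BX$ for the set of constituents of the $\alpha X$, $\alpha\in B$, and let $N_{\alpha X}^\beta$ denote multiplicities. For $X\neq0$, Frobenius reciprocity gives $d_X\vol B=\sum_{\alpha\in B,\,\beta}d_\alpha N_{\alpha X}^\beta d_\beta\leq d_X\vol(BX)$. Thus
\begin{equation}\label{translate}
\vol B\leq\vol(BX),\qquad\vol B\leq\vol(XB).
\end{equation}

\subsection{Morita Equivalence}
A \emph{Morita equivalence} $(\cD,M)$ from $\cC$ is a unitary Morita context between $\cC$ and $\cD$ \cite{Mu}, together with a non-zero $\cC$-$\cD$ object $M$. Then $M\bar M\in\cC$, $\bar MM\in\cD$ and $\dim\cD=\dim\cC$. Morita equivalences can be composed. If $M$ is simple, then $A=M\bar M$ is a connected Q-system, $\cD$ is the category $\cC^A$ of $A$-bimodules, and $MY\bar M$ is the object underlying the bimodule $Y$. Every connected Q-system arises in this way.

Suppose $|M\bar M|_u\leq\ell$ with $\ell\geq1$, and put $w=\bar MuM$. This is a generator of $\cD$. The proof of (\ref{translate}) works in a Morita context, so for $k\geq1$
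\begin{equation}\label{morita}
\bar MB_u(k)M\subseteq B_w(k),\qquad MB_w(k)\bar M\subseteq B_u(3\ell k),\qquad V_w(k)\leq V_u(3\ell k).
\end{equation}

\subsection{The Drinfeld Centre}\label{centre}
An object of $\cZ(\cC)$ is an object $Z$ of $\cC$ with natural unitaries $c_X:XZ\to ZX$ satisfying $c_{XY}=(c_X\otimes1)(1\otimes c_Y)$. For the category of $\G$, the centre is the representation category of the Drinfeld double $D(\G)$. If $T:Z\to Z'$ is a $\cC$-morphism between objects of the centre, put
\[\partial_XT=c'_X(1\otimes T)-(T\otimes1)c_X,\qquad\Phi_X(T)=\tr_X\big(c'_X(1\otimes T)c_X^*\big).\]
Each $\partial_X$ obeys the Leibniz rule for composites and tensor products, and
\begin{equation}\label{cocycle}
\partial_{XY}T=(\partial_XT\otimes1)(1\otimes c_Y)+(c'_X\otimes1)(1\otimes\partial_YT).
\end{equation}
Hence $\|\partial_XT\|\leq|X|\,\|\partial_uT\|$. The assignment $\alpha\mapsto d_\alpha\Phi_\alpha$ is a $*$-representation of the fusion algebra $\C[\cC]$ on $\Hom(Z,Z')$, and
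\begin{equation}\label{energy}
d_X^{-1}\|\partial_XT\|_2^2=2\operatorname{Re}\langle T-\Phi_XT,T\rangle,\qquad\|T-\Phi_XT\|\leq\|\partial_XT\|.
\end{equation}
The regular representation of $\C[\cC]$ occurs on $\Hom(\one,\bigoplus_\alpha\alpha\bar\alpha)$ \cite{NY}. So every state of $\C[\cC]$ is a vector state on some $\Hom(\one,Z)$. Tensoring two such vectors gives the Schur product property (compare \cite{LPW}): if $\phi,\phi'$ are states, so is $\alpha\mapsto\phi(\alpha)\phi'(\alpha)/d_\alpha$.

Let $p\in\End_\cC(Z)$ be a projection with range $W$, and let $\hat p:\one\to\bar ZZ$ be the standard duality morphism followed by $1\otimes p$. Then $\|\hat p\|^2=d_W$, and for simple $X$
\begin{equation}\label{hat}
\|\partial_X\hat p\|^2=d_X^{-1}\|\partial_Xp\|_2^2,\qquad d_W^{-1}\|\partial_Xp\|^2\leq\|\partial_X\hat p\|^2\leq2d_W\|\partial_Xp\|^2.
\end{equation}
The equality holds because duality morphisms are central. For the inequalities, $c_X^*\partial_Xp$ is a difference of two projections with ranges isomorphic to $XW$ and $WX$. These have dimension $d_Xd_W$, and their simple constituents have dimension at least $d_X/d_W$.

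For a connected Q-system $A$, the functor $Z\mapsto ZA$, with left action defined through $c_A$, is a unitary braided equivalence $\cZ(\cC)\to\cZ(\cC^A)$ \cite{Sch,NY}. If $X$ is a bimodule, then under the identifications $X\otimes_AZA\cong XZ$ and $ZA\otimes_AX\cong ZX$ the new half-braiding is again $c_X$. Consequently, if $\partial_AT=0$, then $T\otimes1_A$ is a bimodule map and $\partial_X(T\otimes1_A)$ is identified with $\partial_XT$.

\begin{lemma}\label{tannaka}
Let $W$ be an object of the centre of a rigid $\mathrm C^*$-tensor category $\cC$ with simple unit. Suppose $c_W^2=1$ and $\Tr_W(c_W)=1_W$. Then the subcategory of $\cC$ generated by $W$ is $\Rep K$ for a compact Lie group $K$. If $K_1\leq K$ is closed of finite index and $A=C(K/K_1)$, then $\Rep K_1$ is a subcategory of $\cC^A$, and $WA$ is the restriction of $W$ to $K_1$.
\end{lemma}
\begin{proof}
The subcategory of the centre generated by $W$ is symmetric with trivial twist. Its braiding is natural for all $\cC$-morphisms in one variable, and so, being symmetric, in both. It therefore descends to the subcategory of $\cC$ generated by $W$. By the Doplicher--Roberts theorem \cite{DR} this is $\Rep K$ with the flip, and $K$ is a Lie group because $W$ is faithful. Right $A$-modules in $\Rep K$, made into bimodules by the flip, form $\Rep K_1$.
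\end{proof}

\subsection{Limits}
Fix a free ultrafilter. Limits are taken along it, and `almost all' refers to it. Given unitary fusion categories $\cC_i$, the \emph{limit category} $\cC_\infty$ has as objects the sequences of objects of bounded dimension. Its morphisms are bounded sequences of morphisms modulo null sequences. It is a rigid $\mathrm C^*$-tensor category. An object is simple exactly when almost all its terms are, and each fusion rule holds for almost all $i$.

\section{Gradings}
Call a subcategory \emph{normal} if it is the trivial component of a faithful grading by a finite group. The smallest normal subcategory is the adjoint subcategory $\cD_{\rm ad}$, generated by the $X\bar X$ with $X$ simple. The subcategories containing it correspond to the subgroups of the universal grading group \cite{GN}. It follows that $\cH$ is normal as soon as $x\cH\bar x\subseteq\cH$ for every simple constituent $x$ of a generator.

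In this section $w$ is a generator of $\cD$, and $L=1+\log_2\dim\cD$.

\begin{lemma}\label{closure}
The smallest normal subcategory containing a subcategory $\cH$ is generated by the $X\cH\bar X$ with $X\in B_w(L)$. In particular $\bigoplus_{X\in B_w(L)}X\bar X$ is a generator of $\cD_{\rm ad}$.
\end{lemma}
\begin{proof}
Let $\cH_k$ be generated by the $X\cH\bar X$ with $X\in B_w(k)$. Let $x\prec w$ be simple and $X\in B_w(k)$. If $X',X''\prec xX$ are simple, then $X''\prec x\bar xX'$, so $X'\cH\bar X''\prec X'\cH\bar X'x\bar x\subseteq\cH_{k+1}$. Since also $xYY'\bar x\prec(xY\bar x)(xY'\bar x)$, it follows that $x\cH_k\bar x\subseteq\cH_{k+1}$.

If $Y\in\cH_{k+1}$ is simple and not in $\cH_k$, then $Y\cH_k$ is disjoint from $\cH_k$, so $\dim\cH_{k+1}\geq2\dim\cH_k$ by (\ref{translate}). Hence $\cH_k=\cH_{k+1}$ for some $k\leq L$, and this subcategory is normal.
\end{proof}

\begin{proposition}\label{subnormal}
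Let $\cH$ be normal in $\cN$, and $\cN$ normal in $\cD$. If the simple objects of $\cH$ lie in $B_w(1)$, then $\cD$ has a normal subcategory whose simple objects lie in $B_w(4L^2)$.
\end{proposition}
\begin{proof}
Let $\cN=\bigoplus_{\gamma\in\Gamma}\cN_\gamma$ with $\cN_e=\cH$. For simple $X\in\cD$, let $\Gamma_X\subseteq\Gamma$ be the set of degrees occurring in $X\cH\bar X\subseteq\cN$.

Consider the component $\cN X=X\cN$ of $\cD$ containing $X$. Its simple objects are partitioned into double cosets $\cH X'\cH$. Multiplication by $\cN_\gamma$ on either side takes a double coset to a single double coset, because $\cN_\gamma\cN_{\gamma^{-1}}\subseteq\cH$. This gives commuting left and right actions of $\Gamma$, both transitive. By Frobenius reciprocity, $\Gamma_X$ is the left stabiliser of $\cH X\cH$. As the right action is transitive, all points have the same left stabiliser. So $\Gamma_X$ is a normal subgroup of $\Gamma$.

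By Lemma \ref{closure}, the normal closure of $\cH$ in $\cD$ consists of the components of $\cN$ indexed by the product of the $\Gamma_X$, $X\in B_w(L)$. At most $\log_2|\Gamma|\leq L$ of these factors are needed. Each simple object of the normal closure therefore occurs in $\cH\prod_{j\leq L}X_j\cH\bar X_j$ with $X_j\in B_w(L)$, and has length at most $1+L(2L+1)$.
\end{proof}

\section{Approximating Compact Groups}
Finite groups cannot approximate a non-abelian connected compact Lie group \cite{Tu}. The usual argument takes the element closest to the identity and forms a commutator that is closer still. Here the commutator is replaced by a Schur product of states.

\begin{theorem}\label{jordan}
Let $K$ be a connected compact Lie group. If $\Rep K$ is a subcategory of a limit of weakly integral unitary fusion categories $\cC_i$, then $K$ is a torus.
\end{theorem}
\begin{proof}
Suppose not. Passing to a quotient, assume $K$ is simple. Let $\mathfrak t\subset\mathfrak k$ be the Lie algebra of a maximal torus $T$, with Weyl group $\mathsf W$ and invariant form $(\cdot,\cdot)$.

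\medskip
\emph{The closest class.} Each irreducible character $\chi$ is represented by simple objects $\chi_i\in\cC_i$ with $d(\chi_i)\to\chi(e)$. Since $d(\chi_i)^2\in\mathbb Z$,
\begin{equation}\label{exactdim}
d(\chi_i)=\chi(e)\quad\text{for almost all }i.
\end{equation}
The algebra $\mathcal R=\C[T_\C]^{\mathsf W}$ spanned by the characters is finitely presented. So there are $*$-homomorphisms $\iota_i:\mathcal R\to\C[\cC_i]$ such that, for each $\chi$, $\iota_i(\chi)=\chi_i$ for almost all $i$. The spectrum $\Xi_i$ of $\iota_i(\mathcal R)$ is a finite subset of $T_\C/\mathsf W$, and it stays in a compact set of $*$-characters.

The canonical traces of the $\C[\cC_i]$ give probabilities on the $\Xi_i$ whose moments converge to those of Haar measure. Hence $\Xi_i$ has points other than $e$ that converge to $e$. Choose $x_i\in\mathfrak t_\C\setminus\{0\}$ of least Hermitian norm $s_i$ with $g_i=\exp x_i\in\Xi_i$. Then $s_i\to0$. Put $x=\lim x_i/s_i\neq0$.

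\medskip
\emph{The commutator.} Extend evaluation at $g_i$ to a state $\phi_i$ of $\C[\cC_i]$. Its complex conjugate is a state, so $\alpha\mapsto|\phi_i(\alpha)|^2/d_\alpha$ is a state, and this defines a probability $m_i$ on $\Xi_i$. By (\ref{exactdim}) it integrates $\chi$ to $\chi(g_i)\chi(g_i^{-1})/\chi(e)$. So for each $F\in\mathcal R$ and almost all $i$,
\begin{equation}\label{comm}
\int F\,dm_i=\int_KF(g_ikg_i^{-1}k^{-1})\,dk .
\end{equation}
In particular $m_i$ converges weakly to the point mass at $e$.

Let $q=(q_1,\dots,q_r)$ be basic invariants of $\mathfrak k$, real on $\mathfrak k$, of degrees $e_j$. Taylor expansion maps $\C[T_\C]$ onto jets of any order at $e$. Averaging over $\mathsf W$ gives self-adjoint $F_j\in\mathcal R$ with $F_j(\exp y)=q_j(y)+O(|y|^{e_j+1})$. By (\ref{comm}), the moments of $(F_j/s_i^{e_j})_j$ under $m_i$ converge to those of $q(x-\Ad_kx)$. These grow at most exponentially, so the laws converge to a compactly supported probability $m$ on $\mathbb R^r$. Regarding invariant polynomials $f$ as polynomials in $q$,
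\[\int f\,dm=\Psi(f):=\int_Kf(x-\Ad_kx)\,dk .\]
The $q_j$ have no common zero in $\mathfrak t_\C\setminus\{0\}$. The minimality of $s_i$ therefore implies that $m$ gives no mass to a punctured neighbourhood of $0$.

\medskip
\emph{The contradiction.} If $x$ were real, the connectedness of $K$ would finish the proof. To allow for complex $x$, put $I_\zeta(y)=\int_Ke^{(\zeta,\Ad_ky)}dk$ for $\zeta\in\mathfrak t$. The Taylor coefficients of $I_\zeta$ in $\zeta$ span the invariant polynomials, and $\Psi(I_\zeta)=I_\zeta(x)I_\zeta(-x)$. Let $\varpi$ be the product of the positive roots. Harish-Chandra's formula \cite{HC} is
\[\varpi(\zeta)\varpi(y)I_\zeta(y)=c_K\sum_{w\in\mathsf W}\operatorname{sgn}(w)e^{(\zeta,wy)}\qquad(y\in\mathfrak t_\C),\]
with $c_K\neq0$. Let $\varpi_x$ be the product of the positive roots vanishing at $x$; it is skew under the stabiliser of $x$. Applying $\varpi_x(\partial_y)$ at $y=x$ shows that $\varpi(\zeta)I_\zeta(x)$ is a non-zero multiple of $\sum_w\operatorname{sgn}(w)\varpi_x(w^{-1}\zeta)e^{(\zeta,wx)}$. Hence
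\begin{equation}\label{exppoly}
\varpi(\zeta)^2\,\Psi(I_\zeta)=\sum_zP_z(\zeta)e^{(\zeta,z)},
\end{equation}
a finite sum with polynomial coefficients. Here $P_0$ is a non-zero multiple of $\sum_w\varpi_x(w^{-1}\zeta)^2$. So $P_0\neq0$, and $\deg P_0<\deg\varpi^2$ because $x\neq0$.

Let $\mathsf D$ be the invariant constant-coefficient operator on $\mathfrak k$ with $\mathsf DI_\zeta=\varpi(\zeta)^2I_\zeta$. Let $\mathsf Af=c_K^{-1}\varpi(\partial)(\varpi f|_{\mathfrak t})$, so that $\mathsf AI_\zeta=\sum_we^{(w\zeta,\cdot)}$. Then (\ref{exppoly}) says that, for all invariant polynomials $f$,
\begin{equation}\label{local}
\int\mathsf Df\,dm=\sum_z\mathcal L_z(f),\qquad\mathcal L_z(f)=|\mathsf W|^{-1}\big(P_z(\partial)\mathsf Af\big)(z).
\end{equation}
Choose an invariant polynomial $a$ equal to $1$ to high order at $0$, and vanishing to high order at the other points $z$. Let $H=(H_0^{-1}\sum q_j^2)^N$, with $N$ large and $H_0$ so large that $H<1$ on the support of $m$. Apply (\ref{local}) to $f_n=fa(1-H)^n$. The right side is $\mathcal L_0(f)$, and $\mathsf Df_n(0)=\mathsf Df(0)$. On the rest of the support of $m$, $H$ is bounded below, so $\mathsf Df_n\to0$ uniformly there. Thus $m(\{0\})\,\mathsf Df(0)=\mathcal L_0(f)$ for every $f$. Taking $f=I_\zeta$ gives $m(\{0\})\varpi^2=P_0$, which is impossible.
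\end{proof}

\section{Slow Modes}
Fix $D\geq1$ and a small $\sigma>0$. Throughout this section $(\cC,u,R,t)$ is the $i$th term of a sequence in which $\cC$ is weakly integral and
\[R\to\infty,\qquad\dim\cC\leq R^D,\qquad R^{1/200}\leq t\leq R^{1/100}.\]
The index is suppressed, and assertions hold for almost all $i$. Constants, and the symbols $O$ and $o$, may depend on $D$, $\sigma$ and the sequence.

Write $x\lesssim y$ if $x\leq R^{a\sigma}y$ for an \emph{absolute} constant $a$. Thus $O(1)\lesssim1$ and $\log R\lesssim1$. Take $\sigma$ so small that the finitely many factors $R^{a\sigma}$ which arise are less than $t^{1/10}$. An object is \emph{short} if its length is $\lesssim1$, and a subcategory is short if all its objects are.

\begin{definition}\label{mode}
Let $Z\in\cZ(\cC)$ be simple, let $\xi:\one\to Z$, and let $p\in\End_\cC(Z)$ be a projection with range $W$. Put $b_X=\partial_X\xi$ and $f_X=(p\otimes1)b_X$. The triple $(Z,\xi,p)$ is a \emph{slow mode} if
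\begin{enumerate}
\item[i.] $d_W=O(1)$;
\item[ii.] $\|b_u\|\lesssim1$ and $\|\partial_up\|\lesssim t^{-5}$;
\item[iii.] some simple $X_*$ has $|X_*|\lesssim t$ and $\|f_{X_*}\|\gtrsim t^{1/2}$.
\end{enumerate}
\end{definition}

For a classical group, $f$ is the translation part of an approximate isometric action on a space of bounded dimension. In general, ii. and (\ref{cocycle}) give
\begin{equation}\label{approx}
\big\|f_{XY}-f_X\otimes1-(c_X\otimes1)(1\otimes f_Y)\big\|\lesssim t^{-5}|X||Y|.
\end{equation}
Write $\tilde c_X=(p\otimes1)c_X(1\otimes p):XW\to WX$.

The twist $\Tr_Z(c_Z)$ is a scalar. It fixes $\xi\neq0$ by naturality, so it equals $1$. Naturality also gives $c_Z(q\otimes1)=(1\otimes q)c_Z$, and hence
\begin{equation}\label{twist}
\Tr_Z\big((q\otimes q)c_Z(q\otimes q)\big)=q\qquad\text{for every projection }q\in\End_\cC(Z).
\end{equation}

\subsection{Existence}\label{existence}
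\begin{proposition}\label{exist}
If $\diam u\geq R$, then there is a slow mode.
\end{proposition}
\begin{proof}
\emph{The walk.} By the pigeonhole principle there is $1\leq r\leq R^\sigma$ with $V_u(2r)=O(V_u(r))$. Let $\mu$ be the average of the point mass at $\one$ and the normalised volume on $B_u(2r)$. Let $\E$ denote expectation over $X\sim\mu$. The operator $\Phi=\E\,\Phi_X$ satisfies $0\leq\Phi\leq1$.

For $\zeta:\one\to Z'$ with $Z'$ in the centre, and $X\in B_u(r)$,
\begin{equation}\label{poincare}
\|\partial_X\zeta\|^2=O\big(\E_{Y\sim\mu}\|\partial_Y\zeta\|^2\big).
\end{equation}
Indeed, give a pair $(Y,Y')$ with $Y\in B_u(r)$ the probability $d_YN_{XY}^{Y'}d_{Y'}/(d_XV_u(r))$. Both marginals are $O(\mu)$, and $X\prec Y'\bar Y$ gives $\|\partial_X\zeta\|\leq\|\partial_{Y'}\zeta\|+\|\partial_{\bar Y}\zeta\|$.

Write $\mu^{\star n}(\alpha)=d_\alpha^2\rho_n(\alpha)$, and let $\gamma$ be the spectral gap of $\mu$ in the regular representation. Then $|\rho_n-1/\dim\cC|\leq(1-\gamma)^n$, so $\mu^{\star n}$ has full support once $n>\gamma^{-1}\log\dim\cC$. As $\diam u\geq R$, this forces $\gamma\leq R^{-1/2}$.

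Choose a simple $Z$ and $\xi:\one\to Z$ with $\Phi\xi=(1-\gamma)\xi$ and $\|\xi\|^2=1/(2\gamma)$. Then $\E\|b_X\|^2=1$ by (\ref{energy}), and $\|b_X\|=O(1)$ on $B_u(2r)$ by (\ref{poincare}). Put
\[m_n=\E_{Y\sim\mu^{\star n}}\tr_Y(b_Y)=(\Phi^n-1)\xi,\qquad Q_n=\E_{Y\sim\mu^{\star n}}\tr_Y(b_Yb_Y^*)\in\End_\cC(Z).\]
Then $\|m_n\|\leq n\sqrt\gamma$, $\Tr Q_1=1$ and $\Tr Q_n\leq n$. By (\ref{cocycle}), $Q_{n+1}-Q_n-\Phi^nQ_1$ is the sum of $\E_{Y\sim\mu^{\star n}}\tr_Y(c_Y(1\otimes m_1)b_Y^*)$ and its adjoint. Each of these has trace norm at most $\sqrt{n\gamma}$. Therefore
\begin{equation}\label{cov}
\Big\|Q_n-\sum_{k<n}\Phi^kQ_1\Big\|_1\leq2n\sqrt{n\gamma}.
\end{equation}

\medskip
\emph{Entropy.} The entropy $H_n=-\sum d_\alpha^2\rho_n(\alpha)\log\rho_n(\alpha)$ lies in $[0,D\log R]$. So there is $n\in[R^{1/10},R^{1/5}]$ with $H_{n+1}-H_n\leq20D/n$. Note that $n\sqrt\gamma\to0$.

On $\bigoplus_{X,\alpha}\End(X\alpha)$ consider the trace $\tau=\E\sum_\alpha d_\alpha\tr_X\Tr_\alpha$. Let $\rho'$ act on $X\alpha$ as the scalar $\rho_n(\alpha)$, and let $\rho''$ act on each constituent $\beta\prec X\alpha$ as $\rho_{n+1}(\beta)$. These are commuting densities of trace one, with relative entropy $\tau(\rho'(\log\rho'-\log\rho''))=H_{n+1}-H_n$. Relative entropy dominates the squared Hellinger distance, so
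\[\tau\big((\sqrt{\rho'}-\sqrt{\rho''})^2\big)\leq20D/n .\]
Let $G=(b_X^*\otimes1)b_{X\alpha}\in\End(X\alpha)$. Expanding $b_{X\alpha}$ by (\ref{cocycle}) gives
\[\tau(G\rho')=1+\E\tr_X\big(b_X^*c_X(1\otimes m_n)\big)=1+o(1),\qquad\tau(G\rho'G^*)\leq O(1)+2\|Q_n\|.\]
Applying (\ref{slide}) to $\rho_{n+1}b$ and to $\rho_{n+1}bb^*$ gives
\begin{align*}
\tau(G\rho'')&=\E\tr_X\big(b_X^*(m_{n+1}\otimes1)\big)=o(1),\\
\tau(G\rho''G^*)&=\E\tr_X\big(b_X^*(Q_{n+1}\otimes1)b_X\big)\leq\|Q_{n+1}\|.
\end{align*}
Now factor $\rho'-\rho''=(\sqrt{\rho'}+\sqrt{\rho''})(\sqrt{\rho'}-\sqrt{\rho''})$. The Cauchy--Schwarz inequality yields $n=O(1+\|Q_n\|+\|Q_{n+1}\|)$. By (\ref{cov}), the positive operator $T=\frac1n\sum_{k<n}\Phi^kQ_1$, which has trace one, satisfies $\|T\|\geq c$ for a constant $c>0$.

\medskip
\emph{The projection.} As $0\leq\Phi\leq1$, the spectral theorem gives $\Tr(TQ_1)\geq\|T\|_2^2\geq c^2$. By (\ref{energy}),
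\[\E\,d_X^{-1}\|\partial_XT\|_2^2=\tfrac2n\langle Q_1-\Phi^nQ_1,T\rangle\leq2/n.\]
At most $4/c^2$ eigenvalues of $T$ exceed $c^2/4$. So there is $s\in[c^2/4,c^2/2]$ at distance bounded below from the spectrum of $T$. Let $p$ be the spectral projection of $T$ for $(s,1]$. Then $d_W\leq4/c^2$, and $T\leq p+s$ gives $\Tr(pQ_1)\geq c^2/2$.

The contour integral for $p$ gives $\|\partial_Xp\|_2=O(\|\partial_XT\|_2)$. Using (\ref{hat}), and (\ref{poincare}) for $\hat p$, it follows that $\|\partial_up\|=O(n^{-1/2})=O(t^{-5})$.

Finally let $k=\lfloor t\rfloor$. For $j\leq k$, $\|\Phi^jp-p\|\lesssim t^{-4}$, and $\Tr(p\,\Phi^jQ_1)=\Tr((\Phi^jp)Q_1)$. So (\ref{cov}) gives
\[\E_{Y\sim\mu^{\star k}}\|f_Y\|^2=\Tr(pQ_k)\geq c^2k/4,\]
which proves iii.
\end{proof}

\subsection{Pruning and Transport}
Call a simple object $\beta\prec W$ \emph{reachable} if there is a chain $\one=\alpha_0,\alpha_1,\dots,\alpha_k=\beta$ of simple objects such that, for $j\geq1$, $\alpha_j\prec W$ and $\alpha_j\prec x_j\alpha_{j-1}\bar x_j$ for some simple $x_j\prec u$. By i., one can take $k=O(1)$.

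\begin{lemma}\label{prune}
Let $p'\leq p$ project onto the reachable isotypic components of $W$. Then $(Z,\xi,p')$ is a slow mode, and the range of $p'$ is short.
\end{lemma}
\begin{proof}
Let $x\prec u$ be simple. A non-zero morphism $x\alpha\to\beta x$ implies $\beta\prec x\alpha\bar x$ and $\alpha\prec\bar x\beta x$. So $\tilde c_u$ intertwines $1\otimes p'$ with $p'\otimes1$, and both $\|\partial_up'\|$ and $\|\partial_u(p-p')\|$ are at most $2\|\partial_up\|$.

A non-zero morphism $x\to\beta x$ implies $\beta\prec x\bar x$. So $f''=((p-p')\otimes1)b$ vanishes on $u$. Applying (\ref{approx}) to $f''$ gives $\|f''_X\|\lesssim t^{-5}|X|^2$, so iii. is preserved. A chain of $k$ steps ends at length at most $2k$.
\end{proof}

\begin{lemma}\label{transport}
Let $(Z,\xi,p)$ be a slow mode and $\cK$ a short subcategory. There is a slow mode $(Z,\xi',p')$ with $\|p'-p\|=o(1)$, such that $\partial_Y\xi'=0$ and $\partial_Yp'=0$ for all $Y\in\cK$. For every connected Q-system $A\in\cK$, the triple $(ZA,\xi'\otimes1,p'\otimes1)$ is a slow mode for $(\cC^A,AuA)$.
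\end{lemma}
\begin{proof}
Let $E=(\dim\cK)^{-1}\sum d_\alpha^2\Phi_\alpha$, summed over the simple objects of $\cK$. Then $\Phi_YE=E$ for $Y\in\cK$, so $\partial_YE(T)=0$ by (\ref{energy}). Put $\xi'=E\xi$, and let $p'$ be the spectral projection of $Ep$ for $[1/2,1]$. By (\ref{energy}), $\|\xi'-\xi\|\lesssim1$ and $\|p'-p\|\lesssim t^{-5}$. These changes preserve i.--iii.

In $\cC^A$, the morphisms $b_X$, $f_X$ and $\partial_Xp'$ are those of the underlying objects (Section \ref{centre}). The object $AuA$ is short, which gives ii. For iii., the bimodule $AX_*A$ has length at most $|X_*|$ by (\ref{morita}), and its underlying object contains $X_*$.
\end{proof}

\subsection{Symmetry}
The next inequality says that $W$ nearly commutes with the directions in which $f$ is large. Let $J=c_Z-c_Z^*$, an endomorphism of $ZZ$ in the centre, and put
\[\Omega=(\Tr_Z\otimes\id)\big((p\otimes p)J^*J(p\otimes p)\big)\in\End_\cC(W),\]
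where the left factor is traced out.

\begin{lemma}\label{symmetry}
For a slow mode, $\|\Omega\|=O(1)$ and $\|\partial_u\Omega\|\lesssim t^{-5}$. Whenever $\|\partial_Xp\|\leq1/2$,
\[\|(\Omega^{1/2}\otimes1)f_X\|\leq4d_W^{1/2}\big(\|b_W\|+\|\partial_Wp\|\,\|b_X\|\big).\]
\end{lemma}
\begin{proof}
The operator $\Omega$ is a composite of amplifications of $\hat p$, $\hat p^*$, $p$ and $J^*J$. So the first two claims follow from (\ref{hat}) and the Leibniz rule.

Naturality of $b$ gives $b_{ZX}c_X=(1\otimes c_X)b_{XZ}$. Expanding both sides by (\ref{cocycle}),
\[(b_Z\otimes1)c_X+(c_Z\otimes1)(1\otimes b_X)c_X=(1\otimes c_X)(b_X\otimes1)+(1\otimes c_X)(c_X\otimes1)(1\otimes b_Z).\]
Naturality of $c$ gives $(1\otimes c_X)(b_X\otimes1)=(c_Z^*\otimes1)(1\otimes b_X)c_X$. Hence
\[(J\otimes1)(1\otimes b_X)c_X=(1\otimes c_X)(c_X\otimes1)(1\otimes b_Z)-(b_Z\otimes1)c_X .\]
Multiply on the left by $p\otimes p\otimes1$ and on the right by $1\otimes p$. Since $(1\otimes p)b_Z=b_Zp$ has norm $\|b_W\|$, the right side then has norm at most $2\|b_W\|$. On the left, $c_Z(p\otimes p)-(p\otimes p)c_Z=(\partial_Zp)(p\otimes1)$ has norm $\|\partial_Wp\|$. Therefore
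\[\|(J\otimes1)(1_W\otimes f_X)\,\tilde c_X\|\leq2\|b_W\|+2\|\partial_Wp\|\,\|b_X\|.\]
If $\|\partial_Xp\|\leq1/2$, then $\tilde c_X$ is invertible with inverse of norm at most $2$. Finally, $f_X^*(\Omega\otimes1)f_X$ is the partial trace over $W$ of $|(J\otimes1)(1_W\otimes f_X)|^2$.
\end{proof}

\begin{proposition}\label{trivialise}
Suppose $(\cC,u)$ has a slow mode. Then there are a Morita equivalence $(\cD,M)$ with $M\bar M$ short, and a slow mode for $(\cD,\bar MuM)$, such that for every simple $X\in\cD$ of length at most $t$,
\[f_X=\beta(X)\otimes1_X\qquad\text{for some }\beta(X):\one\to Z.\]
\end{proposition}
\begin{proof}
\emph{Symmetry in the limit.} By Lemma \ref{prune}, assume $W$ is short. The operator $\Omega$ has $O(1)$ eigenvalues on $W$. Write $p=p'+p''$, where $p'$ corresponds to those tending to zero and $p''$ to those bounded below. The contour integral for $p''$ gives $\|\partial_up''\|\lesssim t^{-5}$, and Lemma \ref{symmetry} gives $\|(p''\otimes1)b_{X_*}\|\lesssim1$. So $p$ may be replaced by $p'$, after which $\|J(p\otimes p)\|\to0$.

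Let $\cK_\infty\subseteq\cC_\infty$ be generated by $W$. Its objects are short, so the $\tilde c_Y$ converge to a unitary half-braiding on $W$ in $\cK_\infty$. This has $c_W^2=1$, and trivial twist by (\ref{twist}). By Lemma \ref{tannaka}, $\cK_\infty=\Rep K$ for a compact Lie group $K$. Let $K^0$ be its identity component.

\medskip
\emph{The first Morita equivalence.} The subcategory $\Rep(K/K^0)$ has finitely many simple objects, so it is the limit of short subcategories $\cK_0\subseteq\cC$ with the same fusion rules. Up to unitary equivalence, only finitely many unitary fusion categories have given fusion rules (\cite[Th.~2.31]{ENO} and \cite{Re}). So almost all the $\cK_0$ are equivalent to a single category, which is their limit. Thus $C(K/K^0)$ is the limit of connected Q-systems $A\in\cK_0$.

Transport the slow mode to $\cC^A$ by Lemma \ref{transport}. Bimodule maps and relative tensor products are cut out by idempotents built from the structure maps of $A$, so they commute with limits. By Lemma \ref{tannaka}, the new $W$ generates $\Rep K^0$ in the limit of the categories $\cC^A$. These are weakly integral, so $K^0$ is a torus by Theorem \ref{jordan}. Hence $W$ is a sum of $O(1)$ invertible objects, whose classes commute. Rename $\cC^A$ as $\cC$.

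\medskip
\emph{A short subcategory.} Apply Lemma \ref{prune} again. For invertible $\alpha,\beta$ and simple $x$, the relation $\beta\prec x\alpha\bar x$ means $\beta x\cong x\alpha$. It then gives $\beta^j\prec x\alpha^j\bar x$ for every $j\in\mathbb Z$. Following a chain from $\one$, all powers of each constituent of $W$ have length $O(1)$. These constituents commute and are bounded in number, so the subcategory $\cK$ generated by $W$ is short.

\medskip
\emph{The second Morita equivalence.} By Lemma \ref{transport}, assume $b_Y=0$ and $\partial_Yp=0$ for all $Y\in\cK$. The small change in $p$ does not alter the isomorphism class of $W$. Now $W$ is an object of $\cZ(\cK)$, and $\Omega$ is an endomorphism of it in $\cZ(\cK)$. Its kernel $W'\subseteq W$ satisfies $c_{W'}^2=1$ exactly, and has trivial twist by (\ref{twist}). The right side in Lemma \ref{symmetry} is now zero, so $f_X$ factors through $W'X$ whenever $|X|\leq t^2$.

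By Lemma \ref{tannaka}, $W'$ generates $\Rep K'\subseteq\cK$ with $K'$ finite, and for $A'=C(K')$ the bimodule $W'A'$ is a multiple of the unit. Transport the slow mode to $\cD=\cC^{A'}$. If $X\in\cD$ is simple of length at most $t$, then $f_X$ is a morphism from $X$ to a multiple of $X$, so it has the stated form. By (\ref{morita}), the composite of the two Morita equivalences has $M\bar M$ short.
\end{proof}

\subsection{The Drop in Volume}
The next statement concerns a single category.

\begin{proposition}\label{drop}
There are absolute constants $a,\sigma_0>0$ such that, for $D\geq1$ and $0<\sigma<\sigma_0$, the following holds for all sufficiently large $R$. Let $\cC$ be weakly integral with $\dim\cC\leq R^D$ and $\diam u\geq R$, and let $R^{1/200}\leq t\leq R^{1/100}$. Then there are a Morita equivalence $(\cD,M)$ and a generator $v$ of $\cD_{\rm ad}$ with
\[|Mv\bar M|_u\leq R^{a\sigma},\qquad V_v(t)\leq t^{-1/3}\,V_u(R^{a\sigma}t).\]
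\end{proposition}
\begin{proof}
It suffices to prove the conclusion for almost all terms of any sequence with $R\to\infty$. Take $(\cD,M)$ and the slow mode given by Propositions \ref{exist} and \ref{trivialise}. Measure lengths in $\cD$ by $w=\bar MuM$. Let $v=\bigoplus_{X\in B_w(L)}X\bar X$ as in Lemma \ref{closure}. It is short, so $Mv\bar M$ is short.

Let $X\in B_w(L)$. By (\ref{approx}),
\[\|f_{X\bar X}-g\otimes1_{\bar X}\|\lesssim t^{-5},\qquad g=f_X+c_X(1\otimes\beta(\bar X)):X\to ZX.\]
Compose with an isometry $\one\to X\bar X$. This kills $f_{X\bar X}$, because $f_\one=0$. It takes $g\otimes1$ to a vector of squared norm $\tr_X(g^*g)$, which equals $\|g\|^2$ because $X$ is simple. Hence $\|g\|\lesssim t^{-5}$, and so $\|f_v\|\lesssim t^{-5}$.

By (\ref{approx}), $\|f_Y\|\lesssim t^{-3}$ for all $Y\in B_v(t)$. Let $X$ be simple with $|X|\lesssim t$, and let $X'\prec XY$ be simple with $Y\in B_v(t)$. Then also $X\prec X'\bar Y$, and (\ref{approx}) gives
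\[\big|\,\|f_{X'}\|-\|f_X\|\,\big|\lesssim t^{-3}.\]

Along a geodesic from $\one$ to $X_*$, the quantity $\|f_X\|$ goes from $0$ to $\gtrsim t^{1/2}$ with increments $\lesssim1$. So the geodesic contains at least $t^{1/3}$ objects $X_j$ for which the numbers $\|f_{X_j}\|$ are $1$-separated. The sets $X_jB_v(t)$ are then disjoint. Each has volume at least $V_v(t)$ by (\ref{translate}), and all lie in a $w$-ball of radius $\lesssim t$. The result follows from (\ref{morita}).
\end{proof}

\section{The Quantitative Ergodic Theorem}

\subsection{Structure}
\begin{theorem}\label{structure}
For every $\epsilon>0$ there is a constant $C$ with the following property. Let $u$ be a generator of a weakly integral unitary fusion category $\cC$. Then there are a connected Q-system $A\in\cC$, and a faithful grading of $\cC^A$ by a finite group $\Lambda$, such that every bimodule of trivial degree has length at most $C(\dim\cC)^\epsilon$ as an object of $\cC$.
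\end{theorem}
\begin{proof}
Say that $(\cC,u)$ \emph{has radius} $\varrho$ if the conclusion holds with the bound $\varrho$. This is so for $\varrho\geq\diam u$, with $A$ and $\Lambda$ trivial.

Assume $\epsilon\leq1$, and put $D=2/\epsilon$ and $j_0=\lceil600D\rceil+1$. Choose $\sigma<\sigma_0$ with $(a+1)j_0\sigma\leq1/200$. For large $R$ and $0\leq j\leq j_0$, put
\[t_j=R^{1/200+aj\sigma},\qquad\varrho_j=R^{1+(a+1)j\sigma}.\]
The claim is that every weakly integral $(\cC,u)$ with $\dim\cC\leq R^D$ and $V_u(t_j)<R^{j/600}$ has radius $\varrho_j$. For $j=0$ this is vacuous.

Let $j\geq1$, and assume $\diam u\geq R$, as otherwise there is nothing to prove. Proposition \ref{drop}, with $t=t_{j-1}$, gives $(\cD,M_1)$ and a generator $v$ of $\cN=\cD_{\rm ad}$ with $V_v(t_{j-1})<R^{(j-1)/600}$. By induction there are a connected Q-system $A'\in\cN$ and a normal subcategory $\cH$ of $\cN^{A'}$ whose underlying objects have $v$-length at most $\varrho_{j-1}$. The grading of $\cD$ passes to $\cD^{A'}$, so $\cN^{A'}$ is normal in $\cD^{A'}$.

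Compose the two Morita equivalences, and let $M$ be a simple summand of the composite object. Then $\cD^{A'}\simeq\cC^A$ with $A=M\bar M$. For $Y\in\cH$, the object $MY\bar M$ has $u$-length at most $k=\lfloor R^{a\sigma}\varrho_{j-1}\rfloor$. So the simple objects of $\cH$ occur in $w=\bar Mu^kM$. By Proposition \ref{subnormal} and (\ref{morita}), $(\cC,u)$ has radius $12L^2k$. This is at most $\varrho_j$, since $L=O(\log R)$, and the claim follows.

Now take $R=(\dim\cC)^{\epsilon/2}$ and $j=j_0$. The volume hypothesis holds automatically, and $\varrho_{j_0}\leq R^2$. This proves the theorem when $\dim\cC$ is large. The remaining cases follow from $\diam u\leq\dim\cC$.
\end{proof}

\subsection{Rates of Convergence}
The transfer from growth to mixing follows Diaconis and Saloff-Coste \cite{DSC}. Let $\nu$ be admissible. Then $T_\nu$ is self-adjoint on $L^2(\G,\pi)$, and $T_\nu\geq-1+2\kappa$ because $\nu$ dominates $\kappa$ times the counit. Let $N(s)$ be the number of eigenvalues $\lambda$ of $T_\nu$, with multiplicity, for which $1-|\lambda|\leq s$.

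\begin{lemma}\label{count}
Every eigenvalue on the orthogonal complement of the constants satisfies $1-|\lambda|\geq\kappa/(2\delta^2)$. For $n\geq1$, $N(\kappa/8n^2)\leq4|\G|/V(n)$.
\end{lemma}
\begin{proof}
Let $U\in F(\G)\otimes B(L^2)$ be the regular unitary corepresentation, so that $T_\varphi=(\varphi\otimes\id)U$. For $f\in L^2$ put $b=(U-1)(1\otimes f)$ and $\mathcal E(f)=\langle f-T_\nu f,f\rangle$. Then $\nu(b^*b)=2\mathcal E(f)$, so on every block of $u$ the norm of $b$ is at most $(2\mathcal E(f)/\kappa)^{1/2}$. This norm is subadditive under tensor products. If $\pi_n$ is the normalised restriction of $\pi$ to $B_u(n)$, it follows that
\[\|f-T_{\pi_n}f\|\leq n\,(2\mathcal E(f)/\kappa)^{1/2}.\]
Taking $n=\delta$ gives the first claim. On the span of the eigenvectors counted by $N(\kappa/8n^2)$, the inequality gives $\|T_{\pi_n}f\|\geq\|f\|/2$. By the Plancherel formula the squared Hilbert--Schmidt norm of $T_{\pi_n}$ is $|\G|/V(n)$, which gives the second claim.
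\end{proof}

The upper bound lemma \cite{McUB} takes the form
\begin{equation}\label{ubl}
4\|\nu^{\star k}-\pi\|_{\rm TV}^2\leq\sum_{\lambda\neq1}|\lambda|^{2k}\leq|\G|\,e^{-\kappa k/\delta^2}.
\end{equation}
So a walk with $\delta\leq|\G|^\epsilon$ mixes in $O(\kappa^{-1}|\G|^{2\epsilon}\log|\G|)$ steps. The remaining walks are described by the main result.

\begin{theorem}[The Quantitative Ergodic Theorem]\label{main}
For every $0<\epsilon\leq1/2$ there are $c,C,d>0$ with the following property. Let $\G$ be a finite quantum group, and let $\nu$ be an admissible state with least weight $\kappa$ and diameter $\delta\geq C|\G|^\epsilon$. Then:
\begin{enumerate}
\item[i.] $V(n)\geq c\,(n/\delta)^d\,|\G|$ for $1\leq n\leq\delta$.
\item[ii.] For all $k\geq1$,
\[\tfrac12\,e^{-Ck/\delta^2}\leq\|\nu^{\star k}-\pi\|_{\rm TV}\leq C\,e^{-c\kappa k/\delta^2}.\]
\item[iii.] There is a finite group $\Lambda$ such that $\Rep\Lambda$ is a braided subcategory of $\Rep D(\G)$, and a subgroup of index at most $C$ in $\Lambda$ has a cyclic quotient of order at least $c\delta^{1-\epsilon}$.
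\end{enumerate}
\end{theorem}
\begin{proof}
Constants depend only on $\epsilon$, and $\delta$ may be assumed large. Apply Theorem \ref{structure}, with exponent $\epsilon^2$, to the category $\cC$ of $\G$. This gives $A=M\bar M$, a group $\Lambda$, and an integer bound $\varrho\asymp\delta^\epsilon$ on the lengths in trivial degree. Put $w=\bar Mu^\varrho M$, and let $\Sigma\subseteq\Lambda$ be the set of degrees occurring in $w$.

Every simple object of trivial degree occurs in $w$. So the set of simple objects with degree in $\Sigma^k$ lies between $B_w(k)$ and $B_w(k+1)$. Each graded component has volume $|\G|/|\Lambda|$. By (\ref{morita}), applied to the generator $u^\varrho$,
\[|\Sigma^k|/|\Lambda|\leq V(6\varrho k)/|\G|\quad(k\geq1),\]
and the diameter of $(\Lambda,\Sigma)$ is comparable to $\delta/\varrho\asymp\delta^{1-\epsilon}$. As $|\Lambda|\leq|\G|$, Theorem \ref{classical} applies with exponent $\epsilon/2$.

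It gives i. for $n\geq6\varrho$. For $n<6\varrho$, i. holds once $d\geq2/\epsilon$, because $n/\delta=O(\delta^{-1/2})$ and $|\G|\leq\delta^{1/\epsilon}$. It also gives iii., since a faithful $\Lambda$-grading embeds $\Rep\Lambda$ in $\cZ(\cC^A)\simeq\cZ(\cC)$.

For the upper bound in ii., Lemma \ref{count} and i. give $N(s)=O((s\delta^2/\kappa)^{d/2})$ for $\kappa/(2\delta^2)\leq s\leq\kappa/8$. The same holds for larger $s$, as $|\G|\leq\delta^d$. Summing over dyadic ranges of $s$,
\[\sum_{\lambda\neq1}|\lambda|^{2k}=O\big(e^{-\kappa k/(2\delta^2)}\big)\qquad(k\geq\delta^2/\kappa).\]
Now use the first inequality of (\ref{ubl}). For smaller $k$ the bound is trivial.

For the lower bound, let $f\in F(\G)$ be the central function equal to $|\alpha|$ on the block $\alpha$. Then $\Delta f-1\otimes f$ has norm at most one on $p_\nu\otimes1$, so $\mathcal E(f)\leq1/2$. Choose $X$ of length $\delta$. By i. and (\ref{translate}), the sets $B_u(\delta/4)$ and $XB_u(\delta/4)$ both have Haar measure bounded below, and the values of $f$ on them differ by at least $\delta/2$. So $f$ has variance at least $c\delta^2$, and $T_\nu$ has an eigenvalue $\lambda\neq1$ with $\lambda\geq e^{-C/\delta^2}$. Since $\lambda^k$ is an eigenvalue of $((\nu^{\star k}-\pi)\otimes\id)\Delta$, it is at most the norm of $\nu^{\star k}-\pi$.
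\end{proof}

In particular, walks with polynomial diameter and weights bounded below have mixing time of order $\delta^2$, and do not exhibit cutoff. In the other direction, fast mixing can be read from the Drinfeld double alone.

\begin{corollary}
Let $\G_i$ be finite quantum groups with $|\G_i|\to\infty$. Suppose that, for each fixed $C$, the number of irreducible representations of $D(\G_i)$ of dimension at most $C$ is $|\G_i|^{o(1)}$. Then every admissible random walk on $\G_i$ has diameter $|\G_i|^{o(1)}$, and mixes in at most $\kappa^{-1}|\G_i|^{o(1)}$ steps.
\end{corollary}
\begin{proof}
In Theorem \ref{main} iii., each character of the cyclic quotient occurs in the restriction of an irreducible representation of $\Lambda$ of dimension at most $C$. So $D(\G)$ has at least $c\delta^{1-\epsilon}/C$ such representations. Hence $\delta<C|\G_i|^\epsilon$ for large $i$, for every $\epsilon$. Now use (\ref{ubl}).
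\end{proof}

\subsection{Discussion}
The Morita equivalence in Theorem \ref{structure} cannot be omitted. Let $\G$ be the dual of the dihedral group of order $2n$, with $n$ odd, and let $u$ be the sum of the trivial and the standard two-dimensional representation. The diameter is about $n/2$, yet the category has no non-trivial grading. The classical group appears after passing to bimodules over a two-dimensional Q-system.

\bigskip

Integrality cannot be omitted either. The integer-spin part $\cC$ of $SU(2)$ at level $k$ has dimension of order $k^3$, and diameter of order $k$ for the generator with spins $0$ and $1$. If $k+2$ is an odd prime, the simple objects of $\cZ(\cC)\simeq\cC\boxtimes\cC^{\rm rev}$ have dimensions that are algebraic units, and only the unit object has dimension one. So $\cZ(\cC)$ contains no non-trivial $\Rep\Lambda$, and the conclusion of Theorem \ref{structure} fails for $\epsilon<1/3$. In the proof it is (\ref{exactdim}) that breaks down.

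\bigskip

Two questions are left open. The constants are not effective, because of the use of limits. Also, states whose support projection is not central are not covered. For these the quasi-subgroups of \cite{McErg} must enter the statement, since such a walk can be reducible even when its central support generates.

\end{document}
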